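# A Short Proof of the Dynamic-Programming Theorems for Pure-Strategy Subgame Perfection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the two theorems by which Streufert 2023 characterizes pure-strategy subgame perfection through value functions. The games are the same: the horizon may be infinite, information is unrestricted, and utilities are extended-real. The substantial direction of each theorem comes from one comparison lemma, which is proved by choosing the last subroot on a run whose value does not exceed a given level. The argument needs no induction along subroots, no separate treatment of finite and infinite runs, and no partition theory for game forms. It also yields both of the original corollaries.

## 1. Introduction

### 1.1. Values at subroots

This paper reproves the main results of Streufert 2023 at their original strength. Those results concern *subroots*, which are the decision nodes where subgames begin (Selten 1975). A *value function* attaches a utility profile to each subroot. The part of the game from one subroot to the next ones is a *piece*. It becomes a game of its own when the values at the next subroots are used as payoffs.

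### 1.2. Two theorems and one lemma

The first theorem says that a value function reports the true utilities of a strategy exactly when it obeys a one-piece recursion and lies within natural bounds. The second says that a strategy is subgame perfect exactly when it is a Nash equilibrium of every piece, given its true values. The first assumes upper- and lower-convergence of utility, and the second assumes only lower-convergence.

Both follow from one observation. Suppose a run has utility greater than $c$, but passes through a subroot whose value is $c$. Lower-convergence, together with the lower bound on values, leaves only finitely many subroots on the run with value at most $c$. Take the last one. What comes next is either a subroot worth more than $c$, or the completion of the run, which is also worth more than $c$. So the run gains on the value function within a single piece. This is Lemma B.1. The first theorem applies it to the given strategy, once with each sign. The second applies it to a deviation.

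The only earlier proofs I know at this generality are the original ones (Streufert 2023, Proofs C.9 and C.13). They treat the two theorems separately, in four and five claims. Each builds a recursive sequence of subroots, inducts along it, and distinguishes whether it terminates. Both rest on a seven-part lemma about such sequences, and on four propositions about piece forms, their partitions, their endnodes, and their runs (Lemma C.6 and Propositions 5.1–5.4 there).

Here the choice of a last subroot replaces the sequences, the inductions, and the finite and infinite cases. Working with runs of the whole game removes the need for the four propositions. The complete argument is Appendix B, which has two short lemmas and cites no outside result.

### 1.3. Relation to dynamic programming

Lemma B.1 is a deterministic version of a classical principle: a suitably bounded function that cannot be increased in one step dominates the return of every policy. See Dubins and Savage 1965 and Blackwell 1965, 1967. That principle is not new, and neither are the theorems and definitions below. The contribution is the last-subroot proof and the reduction of both theorems to it.

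Three further debts are to Streufert 2023. Lower-convergence is used here, as in Claim 4 of Proof C.13 there, to keep values high far along a good run. Lemma B.2 reproves Lemmas C.1 and C.10 there. Lemma A.1 uses the idea there that subforms and pieces consist of whole information sets.

### 1.4. Relation to game theory

The second theorem is a one-deviation principle. For finite-horizon games, Osborne and Rubinstein 1994 (Lemma 98.2) choose a minimal profitable deviation and examine the longest history at which it departs from the given strategy. This is the closest precedent I know for the extremal choice made here. The choice here is among the nodes of one run, is determined by values alone, and needs no finite horizon.

The usual infinite-horizon proof first truncates a deviation and then runs a finite-horizon argument (Fudenberg and Tirole 1991, Section 4.2). The last-subroot argument does both jobs in one step.

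Under perfect information, semicontinuity is known to suffice for the principle. See Alós-Ferrer and Ritzberger 2017 and, for games on graphs, Brihaye, Bruyère, Meunier, and Raskin 2015. Kaminski 2019 develops backward induction over subroots in infinite games with imperfect information.

### 1.5. Organization

Section 2 illustrates the argument. Sections 3 and 4 define games and subgame perfection, and Section 5 states the results. Appendix A checks that the definitions agree with the original ones. Appendix B proves the results.

## 2. Examples

### 2.1. Finding the last subroot

One player chooses *in* or *out* at nodes $0,1,2,\dots$, each of which is a subroot. Choosing *in* at $m$ leads to $m+1$. Choosing *out* ends the game with utility $b_m$, where
$$(b_0,b_1,b_2,b_3)=(2,1,2,0)\quad\text{and}\quad b_m=4-1/m\ \text{ for } m\ge 4 .$$
Never leaving yields $4$. Consider the strategy that always chooses *out*. Its true value at $m$ is $b_m$.

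From node $0$, the player can improve from $2$ to $4$ by making infinitely many changes. To find a single improving change, mark the nodes whose value is at most $2$. These are $0,1,2,3$. The last marked node is followed by an unmarked one, so choosing *in* there must be an improvement. Indeed it raises utility from $0$ to $3.75$.

### 2.2. When there is no last subroot

Now let every $b_m$ be $-1$, and let never leaving yield $0$. This is the "Bob" game of Streufert 2023, Section 2.4. Always choosing *out* is again suboptimal, but no single change helps. Every node has value $-1$, so every node is marked and none is last. Lower-convergence rules this out.

## 3. Definitions for Pentaform Games

### 3.1. Pentaforms

Let $Q$ be a set of quintuples $\langle i,j,w,a,y\rangle$. The entries are called a player, a situation, a decision node, an action, and a successor node. Let $I,J,W,A,Y$ be the five projections of $Q$. Let $W_j$ and $A_j$ be the sets of decision nodes and actions that occur with situation $j$. Thus $W_j$ is an information set.

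**Definition 3.1** (Streufert 2024). $Q$ is a *pentaform* if the following hold.

- (a) Among its quintuples, $j$ determines $i$; $w$ determines $j$; $(w,a)$ determines $y$; $y$ determines $w$; and $y$ determines $a$. Write $p(y)$ for the $w$ determined by $y$.
- (b) For each $j$, the pairs $(w,a)$ that occur with $j$ form the product $W_j\times A_j$.
- (c) For each $y\in Y$, some iterate $p^\ell(y)$ lies outside $Y$.
- (d) $W\setminus Y$ has exactly one element, the *root* $r$.

By (c) and (d), iterating $p$ leads from every node to $r$. Hence the nodes $W\cup Y$ form a tree rooted at $r$. Write $x\preccurlyeq y$ if $x=p^\ell(y)$ for some $\ell\ge0$, and $x\prec y$ if also $x\ne y$. Each node has finitely many predecessors. A *run* is the node set of a path from $r$ that is infinite or ends in $Y\setminus W$. Let $\mathcal Z$ be the set of runs.

### 3.2. Games and strategies

A *game* is a pentaform $Q$ with a utility function $u:\mathcal Z\to[-\infty,\infty]^K$, where $K\supseteq I$ is a set of *stakeholders*. Fix a game for the rest of the paper.

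A *strategy* $s$ chooses an action $s(j)\in A_j$ for every $j\in J$, so it describes the behavior of all players. Let $S$ be the set of strategies. By (a) and (b), a strategy selects one immediate successor of each decision node.

For $s,\sigma\in S$ and $L\subseteq J$, let $s[L\leftarrow\sigma]$ equal $\sigma$ on $L$ and $s$ elsewhere. Let $J_i$ be the set of player $i$'s situations, and write $(\sigma_i,s_{-i})$ for $s[J_i\leftarrow\sigma]$.

For a node $x$, let $Z_x(s)$ be the run that goes from $r$ to $x$ and follows $s$ from $x$ on. Restarting later on this run changes nothing:
$$x\preccurlyeq y\ \text{ and }\ y\in Z_x(s)\quad\Longrightarrow\quad Z_y(s)=Z_x(s).\tag{1}$$

## 4. Subroots and Subgames

A decision node $t$ is a *subroot* if no situation occurs both at a decision node $w\succcurlyeq t$ and at a decision node $w'\not\succcurlyeq t$. Let $T$ be the set of subroots.

In the subgame at $t$, strategy $s$ yields the utility profile $u(Z_t(s))$. Accordingly, $s$ is a *subgame-perfect equilibrium* if
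$$u_i(Z_t(s))\ \ge\ u_i(Z_t(\sigma_i,s_{-i}))\qquad\text{for all } t\in T,\ i\in I,\ \sigma\in S.\tag{2}$$

## 5. Dynamic-Programming Results

### 5.1. Pieces and value functions

The *piece* at $t\in T$ has the decision nodes
$$W^t=\{w\in W : t\preccurlyeq w,\text{ and no } t'\in T \text{ satisfies } t\prec t'\preccurlyeq w\}.$$
Let $J^t$ be the set of situations that occur at these nodes.

A *value function* is any map $v:T\to[-\infty,\infty]^K$. For a run $Z$ through a subroot $t$, define
$$v^+(t,Z)=\begin{cases}v(t')&\text{if $t'$ is the first subroot on $Z$ strictly after $t$,}\\ u(Z)&\text{if $Z$ has no subroot strictly after $t$.}\end{cases}\tag{3}$$
Then $v^+(t,Z_t(s))$ is the payoff from $s$ in the piece game at $t$.

For a node $x$ and a stakeholder $k$, put
$$\underline u_k(x)=\inf\{u_k(Z): x\in Z\in\mathcal Z\},\qquad \overline u_k(x)=\sup\{u_k(Z): x\in Z\in\mathcal Z\}.$$
A value function $v$ is *admissible*, *persistent for $s$*, or *authentic for $s$* if, respectively,
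$$\underline u_k(t)\le v_k(t)\le\overline u_k(t)\qquad\text{for all } t\in T,\ k\in K,\tag{4}$$
$$v(t)=v^+(t,Z_t(s))\qquad\text{for all } t\in T,\tag{5}$$
$$v(t)=u(Z_t(s))\qquad\text{for all } t\in T.\tag{6}$$

### 5.2. Convergence and the first theorem

The utility function $u$ is *lower-convergent* if
$$\lim_{x\in Z}\underline u_k(x)=u_k(Z)\qquad\text{for all } Z\in\mathcal Z,\ k\in K,$$
where the limit is taken along $Z$ in the order $\preccurlyeq$. It is *upper-convergent* if the same holds with $\overline u_k$ in place of $\underline u_k$.

**Theorem 5.1** (Streufert 2023, Theorem 5.5). *Let $u$ be upper- and lower-convergent, and let $s\in S$. A value function is authentic for $s$ if and only if it is admissible and persistent for $s$.* (Proof B.3.)

### 5.3. Deviations and the second theorem

A pair $(s,v)$ is *piecewise-Nash* if
$$v_i^+(t,Z_t(s))\ \ge\ v_i^+(t,Z_t(\sigma_i,s_{-i}))\qquad\text{for all } t\in T,\ i\in I,\ \sigma\in S.\tag{7}$$
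A strategy $s$ is *one-piece unimprovable* if
$$u_i(Z_t(s))\ \ge\ u_i\big(Z_t(s[J^t\cap J_i\leftarrow\sigma])\big)\qquad\text{for all } t\in T,\ i\in I,\ \sigma\in S.\tag{8}$$

**Theorem 5.2** (Streufert 2023, Theorem 5.7 and Corollary 5.9). *Let $u$ be lower-convergent, and let $s\in S$. The following are equivalent.*

- *(a) There is a value function $v$, authentic for $s$, such that $(s,v)$ is piecewise-Nash.*
- *(b) $s$ is a subgame-perfect equilibrium.*
- *(c) $s$ is one-piece unimprovable.*

(Proof B.4.)

Substituting Theorem 5.1 into statement (a) gives the remaining result.

**Corollary 5.3** (Streufert 2023, Corollary 5.8). *Let $u$ be upper- and lower-convergent. A strategy $s$ is a subgame-perfect equilibrium if and only if $(s,v)$ is piecewise-Nash for some admissible $v$ that is persistent for $s$.*

## Appendix A. For Piece Forms

Streufert 2023 treats subgames and pieces as pentaform games in their own right, and states its definitions through their outcomes. This appendix confirms that those definitions are the ones above. Appendix B does not depend on it.

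For $D\subseteq W$, let $Q_D$ be the set of quintuples whose decision node is in $D$. The *subform* at $t$ is $Q_D$ with $D=\{w\in W:t\preccurlyeq w\}$. The *piece form* at $t$ is $Q_D$ with $D=W^t$.

**Lemma A.1.** *Let $t\in T$, and let $D$ be either of these sets. Then $Q_D$ is a pentaform with root $t$. Its outcome under the restriction of $s$ is the part of $Z_t(s)$ that starts at $t$ and stops at the first node outside $D$, if there is one.*

*Proof.* Condition (a) of Definition 3.1 passes to subsets. Two nodes with the same situation weakly follow the same subroots, so $D$ is a union of information sets. This gives (b), with unchanged action sets.

Next, $t\in D$, and $p(w)\in D$ for every $w\in D\setminus\{t\}$. So every node of $D\setminus\{t\}$ is a successor node in $Q_D$. Every successor node in $Q_D$ is strictly after $t$, and is led back to $t$ through $D$ by iterating $p$. This gives (c) and (d), with root $t$.

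Finally, $Q_D$ and $Q$ have the same moves at nodes of $D$, and $Q_D$ has no moves elsewhere. ∎

For a path $N$, let $R(N)$ be the set of weak predecessors of its nodes. In the original definitions, a subform outcome $N$ has utility $u(R(N))$. By Lemma A.1, the subform outcome under $s$ is all of $Z_t(s)$ from $t$ on. Its utility is therefore $u(Z_t(s))$.

A piece outcome $N$ is originally assigned $v(\max N)$ if it ends at a subroot, and $u(R(N))$ otherwise. If $Z_t(s)$ has a subroot strictly after $t$, Lemma A.1 shows that the piece outcome ends at the first one. If not, the piece outcome is all of $Z_t(s)$ from $t$ on, and its last node, if any, is outside $W$ and so outside $T$. In either case its utility is $v^+(t,Z_t(s))$.

These two identities hold for every strategy, including $(\sigma_i,s_{-i})$ and $s[J^t\cap J_i\leftarrow\sigma]$. Substituting them into the original definitions of subgame perfection, persistence, authenticity, piecewise-Nashness, and one-piece unimprovability gives (2), (5), (6), (7), and (8). Admissibility and convergence need no translation.

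## Appendix B. For Games

**Lemma B.1** (Last subroot). *Let $u$ be lower-convergent, let $v$ be a value function, and fix $k\in K$ and $\sigma\in S$. Suppose that, for all $t\in T$,*
$$v_k(t)\ge\underline u_k(t)\qquad\text{and}\qquad v_k(t)\ge v_k^+(t,Z_t(\sigma)).$$
*Then $v_k(t)\ge u_k(Z_t(\sigma))$ for all $t\in T$.*

*Proof.* Suppose the conclusion fails at $t_0$. Put $c=v_k(t_0)$ and $Z=Z_{t_0}(\sigma)$, so that $c<u_k(Z)$. By lower-convergence, $\underline u_k(x)>c$ for all but finitely many $x\in Z$. By the first hypothesis, the set
$$\{t\in Z\cap T: v_k(t)\le c\}$$
is therefore finite. It contains $t_0$. Let $t$ be its last element, and note that $Z_t(\sigma)=Z$ by (1).

By (3), $v_k^+(t,Z)$ is either the value of a later subroot on $Z$ or the utility $u_k(Z)$. Both exceed $c$. Hence $v_k^+(t,Z_t(\sigma))>c\ge v_k(t)$, contrary to the second hypothesis. ∎

**Lemma B.2.** *Let $v$ be authentic for $s$. Then*
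$$v^+(t,Z_t(\sigma))=u\big(Z_t(s[J^t\leftarrow\sigma])\big)\qquad\text{for all } t\in T,\ \sigma\in S.\tag{9}$$
*Further, $v$ is admissible and persistent for $s$.*

*Proof.* Put $\rho=s[J^t\leftarrow\sigma]$. Starting from $t$, the strategies $\rho$ and $\sigma$ make the same moves until a later subroot is reached. If none is reached, then $Z_t(\rho)=Z_t(\sigma)$, and (9) holds by (3).

Otherwise let $t'$ be the first one reached. No node of $W^t$ is weakly after $t'$. Since $t'$ is a subroot, no situation in $J^t$ occurs weakly after $t'$, so $\rho$ agrees with $s$ from $t'$ on. Thus (1) gives $Z_t(\rho)=Z_{t'}(\rho)=Z_{t'}(s)$. By authenticity, this run has utility $v(t')$, which is the left side of (9).

Taking $\sigma=s$ in (9) gives persistence. Admissibility holds because $v(t)$ is the utility of a run through $t$. ∎

**Proof B.3 (for Theorem 5.1).** Lemma B.2 shows that authenticity implies admissibility and persistence.

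Conversely, let $v$ be admissible and persistent for $s$. Lemma B.1 with $\sigma=s$ gives $v_k(t)\ge u_k(Z_t(s))$ for all $k$ and $t$. Replacing $(u,v)$ by $(-u,-v)$ preserves admissibility and persistence, and $-u$ is lower-convergent because $u$ is upper-convergent. So the same lemma gives the opposite inequality. ∎

**Proof B.4 (for Theorem 5.2).** Exactly one value function is authentic for $s$, namely $v(t)=u(Z_t(s))$. By Lemma B.2, it is admissible and persistent for $s$.

*(a) implies (b).* Fix $i\in I$ and $\sigma\in S$. Persistence and (7) give $v_i(t)\ge v_i^+(t,Z_t(\sigma_i,s_{-i}))$ for all $t$. Lemma B.1, applied to stakeholder $i$ and strategy $(\sigma_i,s_{-i})$, gives $v_i(t)\ge u_i(Z_t(\sigma_i,s_{-i}))$ for all $t$. This is (2).

*(b) implies (c).* The strategy $s[J^t\cap J_i\leftarrow\sigma]$ agrees with $s$ outside $J_i$, so (8) is a special case of (2).

*(c) implies (a).* By (9) applied to $s$, the left sides of (7) and (8) are equal. By (9) applied to $(\sigma_i,s_{-i})$, their right sides are equal. So (8) gives (7). ∎
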